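\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\inft}[1]{[#1]^{\omega}}

\title[Better-quasi-ordering infinite graphs]{Better-quasi-ordering infinite graphs with highly connected parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas proved that the graphs of tree-width at most $k$, of any cardinality, are better-quasi-ordered by minors. We show that it suffices to bound the adhesion of the tree-decompositions, provided that the connectivity of the finite parts grows with their size and the infinite parts are complete.

We deduce that the class of all graphs is better-quasi-ordered if graphs are compared by their tree-decompositions of adhesion at most $k$. Thus every minor-closed condition on the completions of such decompositions has finitely many obstructions in this order.
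\end{abstract}

\maketitle

\section{Introduction}

Many duality theorems in structural graph theory say that a graph either has some tree structure or contains a member of a finite list of minors. Geelen and Joeris~\cite{GJ} found such a theorem for finite graphs and tree-decompositions of bounded adhesion. Gollin and Heuer~\cite{GH} proved its infinite counterpart. For an infinite cardinal $\kappa$, a graph has a tree-decomposition of adhesion less than $k$ into parts of size less than $\kappa$ if and only if it has no $k$-connected set of size $\kappa$, and this is characterised by finitely many excluded minors.

For finite graphs, the Graph Minor Theorem~\cite{GM20} explains why lists of obstructions are finite. For infinite graphs there is no such general explanation, since Thomas~\cite{T88} constructed an infinite antichain of uncountable graphs. He conjectured that the countable graphs are well-quasi-ordered by minors~\cite{T89}. Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP} conjecture the same for the graphs with a normal spanning tree. Both conjectures are open. By a theorem of Georgakopoulos~\cite{G}, already their restriction to countable rayless graphs is equivalent to the open conjecture that the finite graphs are better-quasi-ordered.

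The main positive results are Nash-Williams's theorem for trees~\cite{NW65} and its extension by Thomas~\cite{T89}: for each $k$, the graphs of tree-width at most $k$ are better-quasi-ordered by minors. Our first main theorem removes the bound on the size of the parts.

\begin{thmintro}\label{thm:one}
Let $k\in\N$ and let $f\colon\N\to\N$ tend to infinity. Consider the graphs, of arbitrary cardinality, that have a tree-decomposition of adhesion at most $k$ in which
\begin{itemize}
\item every part of finite size $n$ induces an $f(n)$-connected graph; and
\item every infinite part induces a complete graph.
\end{itemize}
These graphs are better-quasi-ordered, and hence well-quasi-ordered, by the minor relation.
\end{thmintro}

We regard every graph as $0$-connected, so choosing $f(n)=0$ for $n\le k$ recovers Thomas's theorem. The class in Theorem~\ref{thm:one} has unbounded tree-width, and contains graphs without normal spanning trees. For $f(n)\le\max\{n-1,0\}$ it contains all graphs obtained by pasting complete graphs of any cardinalities together in a tree-like way along sets of at most $k$ vertices. The function $f$ may grow arbitrarily slowly. With a constant function $f$ the statement would imply that all finite graphs are better-quasi-ordered, because adding a universal vertex to two graphs does not change whether one is a minor of the other~\cite{G}.

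Our second main theorem concerns all graphs. The \emph{completion} of a tree-decomposition of $G$ is the graph obtained from $G$ by making every part complete. Write $H\preccurlyeq_k G$ if $H$ is a minor of the completion of every tree-decomposition of $G$ of adhesion at most $k$. Informally, $H$ is at least as easy to decompose as $G$.

\begin{thmintro}\label{thm:two}
For every $k\in\N$, the class of all graphs is better-quasi-ordered by $\preccurlyeq_k$. Moreover, for every minor-closed class $\mathcal K$ of graphs there are finitely many graphs $H_1,\dots,H_n$ such that the following statements are equivalent for every graph $G$.
\begin{enumerate}[label=(\alph*)]
\item $G$ has a tree-decomposition of adhesion at most $k$ whose completion lies in $\mathcal K$.
\item There is no $i$ with $H_i\preccurlyeq_k G$.
\end{enumerate}
\end{thmintro}

If $\mathcal K$ consists of the graphs without a $(k+1)$-connected set of size $\kappa$, then (a) is the tree structure of Gollin and Heuer. Theorem~\ref{thm:two} covers every other choice of $\mathcal K$ as well. Its obstructions are taken with respect to $\preccurlyeq_k$, and we do not claim that they can be turned into finitely many excluded minors. Neither theorem settles the conjectures above: our proof uses both the bound on the adhesion and the connectivity of the parts.

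The proof of Theorem~\ref{thm:one} has a global and a local step. The global step follows Robertson and Seymour~\cite{GM4} and Thomas~\cite{T89} in using linked tree-decompositions and an induction on the size of the adhesion sets. We combine this with Simpson's minimal bad array argument~\cite{S}, applied to the ordinal stage at which an attempt to build a minor fails. The local step is the main new part. The adhesion sets in a large part form an arbitrary hypergraph, which we have to reproduce in another part. For sequences of finite hypergraphs, results of this kind go back to Robertson and Seymour~\cite{GM23}. We need one for arrays of hypergraphs of any cardinality.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:td} we make our tree-decompositions linked and state Theorem~\ref{thm:main}, a rooted and labelled form of Theorem~\ref{thm:one}. Section~\ref{sec:arrays} collects facts about arrays. The local step is carried out for countable hypergraphs in Section~\ref{sec:countable} and for uncountable ones in Section~\ref{sec:uncountable}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and deduce Theorem~\ref{thm:two} in Section~\ref{sec:app}.

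\section{Preliminaries}\label{sec:prelim}

We work in ZFC and follow~\cite{D} for graph-theoretic notation. Graphs are simple and may have any cardinality. Throughout, we may and do assume that $k\ge1$.

A \emph{model} of $H$ in $G$ is a family $(B_v\mid v\in V(H))$ of disjoint non-empty connected sets of vertices of $G$, its \emph{branch sets}, such that $G$ has a $B_u$--$B_v$ edge for every $uv\in E(H)$. We write $H\preccurlyeq G$ if there is one. If the vertices of both graphs are labelled from a quasi-order, the model \emph{respects the labels} if each $B_v$ contains a vertex whose label is at least that of $v$.

The \emph{adhesion set} of an edge $st$ of a tree-decomposition $(T,(V_t)_{t\in T})$ is $V_s\cap V_t$. The \emph{adhesion} is at most $k$ if all these sets have size at most $k$. The decomposition is \emph{lean} if, for all nodes $s,t$ and all $Y\subseteq V_s$ and $Z\subseteq V_t$ of the same finite size $\ell$, either there are $\ell$ disjoint $Y$--$Z$ paths or some edge of $sTt$ has an adhesion set of size less than $\ell$.

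\begin{theorem}[K\v r\'\i\v z and Thomas~\cite{KT}]\label{thm:lean}
Let $n\in\N$. Every graph with a tree-decomposition into parts of size at most $n$ has a lean such tree-decomposition.
\end{theorem}

Jung, and Larman and Mani, showed that finite graphs of sufficiently high connectivity are $\ell$-linked~\cite[Section~3.5]{D}. Linking up distinct neighbours of the given vertices yields the following.

\begin{lemma}\label{lem:topclique}
There is an increasing function $\gamma\colon\N\to\N$ with $\gamma(m)\ge m$ such that, in every finite $\gamma(m)$-connected graph, every set of at most $m$ vertices is the set of branch vertices of a subdivided complete graph.\qed
\end{lemma}

For an infinite set $A\subseteq\N$, let $\inft A$ be the space of its infinite subsets with the product topology. For $X\in\inft A$ put $X^-:=X\smallsetminus\{\min X\}$. An \emph{array on $A$} is a function on $\inft A$ that has countable range and Borel fibres. A quasi-order $Q$ is a \emph{better-quasi-order} if for every array $q$ with values in $Q$ there is an $X$ with $q(X)\le q(X^-)$; see~\cite{S}. Arrays that depend only on $\min X$ show that better-quasi-orders are well-quasi-orders.

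To \emph{shrink} an array is to restrict it to $\inft B$ for an infinite $B\subseteq A$.

\begin{theorem}[see~\cite{S}]\label{thm:GP}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{(Galvin and Prikry~\cite{GP})} Every array with finite range can be shrunk to a constant one.
\item Every array can be shrunk to a locally constant one.
\end{enumerate}
\end{theorem}

We use (a) without further comment. Whenever we choose an object for each $X$ in terms of the values of finitely many arrays at $X$, $X^-$, or sets obtained from $X$ by adding smaller numbers, we make the same choice for the same values. The result is then again an array.

\section{Tree-decompositions with highly connected parts}\label{sec:td}

Let $f\colon\N\to\N$ tend to infinity. We call a tree-decomposition as in Theorem~\ref{thm:one} a \emph{$(k,f)$-decomposition}.

\subsection{Linked decompositions}

Let $(T,(V_t)_{t\in T})$ be a rooted tree-decomposition of $G$ with finite adhesion sets. We write $s\le t$ if $s$ lies on the path from the root to $t$. Let $S_t$ be the adhesion set of the edge from $t$ to its parent, with $S_t=\varnothing$ for the root. We call $|S_t|$ the \emph{order} of $t$, and we let $G_t$ be the subgraph induced by $\bigcup_{r\ge t}V_r$.

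Write $s\trianglelefteq t$ if $s\le t$, the nodes $s$ and $t$ have the same order, and no node of $sTt$ has smaller order. This is a partial order. The decomposition is \emph{linked} if $G$ contains $|S_s|$ disjoint $S_s$--$S_t$ paths whenever $s\trianglelefteq t$. Such paths lie in $G_s$ and meet $G_t$ only in $S_t$.

\begin{lemma}\label{lem:linked}
For all $k$ and $f$ there are $k'$ and $f'$, with $f'$ tending to infinity, such that every graph with a $(k,f)$-decomposition has a linked $(k',f')$-decomposition.
\end{lemma}

\begin{proof}
Choose $k'\ge k$ with $f(n)\ge\gamma(k)$ for all $n>k'$. Put $f'(n):=0$ for $n\le k'$ and $f'(n):=f(n)$ otherwise. Given a $(k,f)$-decomposition of $G$, call a node and its part \emph{large} if the part has more than $k'$ vertices. Let $G^+$ arise from $G$ by making all large parts complete.

Let $K$ be a component of the tree with its large nodes deleted, and let $V_K$ be the union of its parts. For a large node $b$ adjacent to $K$, let $A_b$ be the adhesion set between them. Every edge of $G^+[V_K]$ that is not in $G$ lies in some $A_b$. So $G^+[V_K]$ has a tree-decomposition into parts of size at most $k'$, and by Theorem~\ref{thm:lean} it has a lean one. Replace $K$ by its tree, and join each $b$ to a node whose part contains the finite clique $A_b$. Doing this for every $K$ and choosing a root gives a $(k',f')$-decomposition of $G$.

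Let $s\trianglelefteq t$ have order $\ell>0$, and let $P$ be the path from the parent of $s$ to $t$. All adhesion sets on $P$ have size at least $\ell$. If $P$ has no large node, then leanness gives $\ell$ disjoint $S_s$--$S_t$ paths in some $G^+[V_K]$. By Lemma~\ref{lem:topclique} we can replace their edges outside $G$ by disjoint paths through the sets $V_b\smallsetminus A_b$.

If $P$ has a large node, then $\ell\le k$. Suppose that a set $Z$ of fewer than $\ell$ vertices meets all $S_s$--$S_t$ paths in $G$. Large parts stay connected when $Z$ is deleted, so $Z$ also meets all such paths in $G^+$. List, in their order along $P$, the set $S_s$, the adhesion sets of the edges of $P$ at large nodes, and $S_t$. Two consecutive sets lie in a common large part or in parts of one of the lean decompositions. In either case a path in $G^+-Z$ joins them. All sets on the list except possibly the first and the last are cliques in $G^+$. Hence $G^+-Z$ contains an $S_s$--$S_t$ path, a contradiction. Menger's theorem now gives the required paths.
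\end{proof}

In a linked decomposition we enumerate the sets $S_t$ recursively, starting at the root. If there is an $s\neq t$ with $s\trianglelefteq t$, we take the one closest to $t$ and transport the enumeration of $S_s$ along a set of disjoint $S_s$--$S_t$ paths. Otherwise we choose any enumeration. Concatenating these paths shows that
\begin{equation}\label{eq:link}
\parbox{0.85\textwidth}{whenever $s\trianglelefteq t$, there are disjoint $S_s$--$S_t$ paths that join the $i$-th vertex of $S_s$ to the $i$-th vertex of $S_t$ for every $i$.}
\end{equation}
From now on every linked decomposition comes with such enumerations.

\subsection{Statement of the main theorem}

Let $s$ and $t$ be nodes of the same order in linked decompositions of labelled graphs $H$ and $G$. We write $s\sqsubseteq t$ if there is a label-respecting model of $H_s$ in $G_t$ in which, for every $i$, the branch set of the $i$-th vertex of $S_s$ contains the $i$-th vertex of $S_t$. For nodes of different orders, $s\sqsubseteq t$ does not hold.

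\begin{thmintro}\label{thm:main}
Let $Q$ be a better-quasi-order, let $k\in\N$ and let $f$ tend to infinity. Then the nodes of the linked $(k,f)$-decompositions of $Q$-labelled graphs are better-quasi-ordered by $\sqsubseteq$.
\end{thmintro}

Theorem~\ref{thm:one} follows by Lemma~\ref{lem:linked}, on taking $|Q|=1$ and considering roots.

\section{Arrays}\label{sec:arrays}

In this section we prove three lemmas on arrays. The last two are versions of classical results for relations that depend on $X$ and need not be transitive.

\begin{lemma}\label{lem:growth}
Let $q$ be an array on $A$ with values in $\N$, and let $g\colon\N\to\N$ be non-decreasing. If $q(X^-)\le g(q(X))$ for all $X$, then $q$ can be shrunk to a constant array.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GP}(b) there are a finite $s\subseteq A$ and an infinite $B\subseteq A$ above $s$ such that $q(s\cup Y)$ has the same value $m$ for all $Y\in\inft B$. Applying the hypothesis $|s|$ times gives $q(Y)\le g^{|s|}(m)$. So $q$ has finite range on $\inft B$.
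\end{proof}

Let $(P,<)$ be a well-founded partial order. For every $X$ let $\nrightarrow_X$ be a relation on $P$ such that $p\nrightarrow_X q$ and $q'<q$ imply $p\nrightarrow_X q'$. An array $p$ with values in $P$ is \emph{bad} if $p(X)\nrightarrow_X p(X^-)$ for all $X$. For arrays $p'$ on $B$ and $p$ on $A$, we write $p'\le p$ or $p'<p$ if $B\subseteq A$ and the inequality holds at every $X\in\inft B$. A bad array $p$ is \emph{minimal} if no bad array $p'$ satisfies $p'<p$. The following proof is Simpson's~\cite{S}.

\begin{lemma}\label{lem:minimal}
For every bad array $p$ there is a minimal bad array $p'\le p$.
\end{lemma}

\begin{proof}
Suppose not. We construct bad arrays $p_\xi\le p$ on sets $A_\xi$ for $\xi<\omega_1$, starting with $p_0=p$. For $\xi<\eta$ we ensure that $A_\eta\smallsetminus A_\xi$ is finite and that $p_\eta(X)<p_\xi(X)$ for all infinite $X\subseteq A_\xi\cap A_\eta$. At successor steps we take any bad $p_{\xi+1}<p_\xi$.

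At a limit $\delta$, choose an infinite $A\subseteq A_0$ that is almost contained in every $A_\xi$ with $\xi<\delta$. By well-foundedness, each $X\in\inft A$ lies in only finitely many of these $A_\xi$. Let $\xi(X)$ be the largest such index, and put $g(X):=p_{\xi(X)}(X)$. Since $X^-\subseteq A_{\xi(X)}$, we have $g(X^-)\le p_{\xi(X)}(X^-)$. So $g$ is a bad array, and we take any bad $p_\delta<g$.

Now choose $\xi_1,x_1,\xi_2,x_2,\dots$ in turn, with both sequences increasing, so that uncountably many $A_\eta$ contain $x_1,\dots,x_i$. Take $\xi_{i+1}$ among these $\eta$, and take $x_{i+1}$ in $A_{\xi_1}\cap\dots\cap A_{\xi_{i+1}}$ and in uncountably many of these $A_\eta$. The set $X$ of all $x_i$ lies in every $A_{\xi_j}$, so the $p_{\xi_j}(X)$ form an infinite descending sequence, a contradiction.
\end{proof}

Let $C$ be an array of sets on $A$, and let $R$ be an array with $R(X)\subseteq C(X)\times C(X^-)$. We call $R$ \emph{coherent} if for every infinite $B\subseteq A$ and every array $c$ on $B$ with $c(X)\in C(X)$ for all $X$, there is an $X\in\inft B$ with $(c(X),c(X^-))\in R(X)$. After shrinking $c$, this then holds for all $X$. The next lemma is a form of Nash-Williams's theorem on transfinite sequences~\cite{NW68}.

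\begin{lemma}\label{lem:sets}
If $R$ is coherent, then for some $X$ there is an injection $C(X)\to C(X^-)$ whose graph lies in $R(X)$.
\end{lemma}

\begin{proof}
Well-order the sets $C(X)$. For ordinals $\alpha,\beta$ write $\alpha\nrightarrow_X\beta$ if no increasing map from the first $\alpha$ elements of $C(X)$ into the first $\beta$ elements of $C(X^-)$ has its graph in $R(X)$. If the lemma fails, the order types form a bad array. Let $\alpha$ be a minimal bad array below it.

Try to construct a map for $\alpha(X)$ and $\alpha(X^-)$ by always taking the least possible image. This fails first at some position $\eta(X)<\alpha(X)$. Then $\eta(X)+1\nrightarrow_X\alpha(X^-)$, and hence $\eta(X)+1\nrightarrow_X\eta(X^-)+1$. By minimality we can shrink $\eta$ so that $\eta(X)\nrightarrow_X\eta(X^-)$ fails for all $X$. By coherence there is an $X$ for which the elements in positions $\eta(X)$ and $\eta(X^-)$ are related. Adding this pair to a map for $\eta(X)$ and $\eta(X^-)$ gives a contradiction.
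\end{proof}

\section{Countable hypergraphs}\label{sec:countable}

A \emph{$k$-system} consists of arrays $V$, $E$ and $\Theta$ on a common set such that
\begin{itemize}
\item $E(X)$ is a set of subsets of $V(X)$ of size at most $k$, called \emph{edges}; and
\item $\Theta(X)$ is a set of injections from edges in $E(X)$ to $V(X^-)$, called \emph{admissible}.
\end{itemize}
Tuples have no repeated entries, and we also use them to denote their sets of entries. For tuples $a,a'$ of equal length, $a\mapsto a'$ is the entrywise map. The system is \emph{coherent} if the relation ``$a\mapsto a'$ is admissible'' between enumerations of edges is coherent.

A \emph{realisation at $X$} is a family $(\theta_h\mid h\in E(X))$ of admissible maps $\theta_h\colon h\to V(X^-)$ such that
\begin{equation}\label{eq:real}
\theta_h(u)=\theta_{h'}(v)\quad\text{implies}\quad u=v.
\end{equation}
A vertex may have many images. They will later be joined up to form its branch set. This section and the next prove the following.

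\begin{theorem}\label{thm:system}
Every coherent $k$-system has a realisation at some $X$.
\end{theorem}

\subsection{Sequences of finite hypergraphs}

Call a set of ordered pairs \emph{consistent} if any two pairs with the same second entry have the same first entry.

\begin{lemma}\label{lem:sequence}
Let $B\subseteq\N$ be infinite. For $n\in B$ let $E_n$ be a finite set of tuples of length at most $k$, and for $n<m$ in $B$ let $R_{nm}\subseteq E_n\times E_m$ relate only tuples of equal length. Suppose that for every choice of $e_n\in E_n$ for infinitely many $n$ there are $n<m$ with $(e_n,e_m)\in R_{nm}$. Then there are $n<m$ and a map $\varphi\colon E_n\to E_m$ with graph in $R_{nm}$ such that the pairs of corresponding entries of $e$ and $\varphi(e)$, over all $e\in E_n$, are consistent.
\end{lemma}

\begin{proof}
Consider triples $(n,D,z)$, where $n\in B$, $D\subseteq E_n$, and $z$ is a finite list in which repetitions are allowed. Let $(m,D',z')$ be a second triple with $n<m$ and $|z|\le|z'|$. Their \emph{list pairs} are the pairs $(z(j),z'(j))$ for $j\le|z|$. A \emph{matching} between them is a map $\varphi\colon D\to E_m$ with graph in $R_{nm}$ whose pairs of corresponding entries are consistent together with the list pairs.

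Call an infinite sequence of triples $(n_i,D_i,z_i)$ \emph{bad} if $n_i$ is increasing, $|z_i|$ is non-decreasing, and any two terms have consistent list pairs but no matching. If the lemma fails, the sets $E_n$ with empty lists form a bad sequence. Choose a bad sequence term by term so that $|D_i|$ is as small as possible given the earlier terms.

No $D_i$ is empty, so we can pick $e_i\in D_i$. By Ramsey's theorem there is an infinite set $I$ such that $(e_i,e_{i'})\in R_{n_in_{i'}}$ for all $i<i'$ in $I$. Consider the first position in $z_i$, if any, of the $r$-th entry of $e_i$. By thinning out $I$ we may assume for each $r$ that either this position exists and is constant on $I$, or the $r$-th entry of $e_{i'}$ is not among the first $|z_i|$ entries of $z_{i'}$ for any $i<i'$ in $I$. Call $r$ \emph{new} in the second case.

Put $i_0:=\min I$. For $i\in I$, obtain $z_i^+$ by inserting the new entries of $e_i$, in their order, after position $|z_{i_0}|$ of $z_i$. Keep the terms before $i_0$, and continue with $(n_i,D_i\smallsetminus\{e_i\},z_i^+)$ for $i\in I$.

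The list pairs between a kept term and a modified term have not changed, so these terms have no matching. The list pairs between two modified terms are the old ones together with the pairs of new entries. They are consistent by the definition of `new', and they include all pairs of corresponding entries of $e_i$ and $e_{i'}$. A matching between the modified terms would therefore extend by $e_i\mapsto e_{i'}$ to a matching between the original ones. So the new sequence is bad, contrary to the choice of $D_{i_0}$.
\end{proof}

\subsection{Arrays of countable hypergraphs}

We reduce arrays to sequences by enumerating each $V(X)$ so that the vertices which are hard to avoid come early. Lemma~\ref{lem:sequence} then handles an initial segment whose length depends only on $\min X$, and the other vertices can be placed greedily.

\begin{lemma}\label{lem:countable}
Theorem~\ref{thm:system} holds if every $V(X)$ is countable.
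\end{lemma}

\begin{proof}
Let the system be defined on $A$. Put
\[
F(p):=(p+1)^{2k+2}\qquad\text{and}\qquad N(p):=k\,(F^k(p)+1)^k,
\]
where $F^k$ is the $k$-th iterate of $F$.

\emph{Stems and extendable maps.} Suppose that $V(X)$ has been enumerated in order type at most $\omega$, so that every vertex has a \emph{position} $1,2,\dots$. Call a subset of $V(X)$ \emph{small} if it has size at most $k$. The \emph{level} $\ell(h)$ of a small set $h$ is the maximum of $\min X$ and the positions of its vertices.

The \emph{stem} of $h$ is the largest proper initial segment $g$ of $h$, possibly empty, such that all positions in $h\smallsetminus g$ exceed $F(\ell(g))$. If $h$ has no stem, it is \emph{basic}. A basic set has level at most $F^k(\min X)$. If $h$ has stem $g$ and $q$ is the least position in $h\smallsetminus g$, then
\begin{equation}\label{eq:stem}
\min X\le \ell(g)\le F(\ell(g))<q\le\ell(h)\le F^k(q).
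\end{equation}

By downward recursion on the size of a small set $g$, call an injection $\theta\colon g\to V(X^-)$ \emph{extendable} if
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is admissible in the case that $g\in E(X)$; and
\item for every small set $h$ with stem $g$ and every set $Z$ of size at most $N(\ell(h))$, some extendable $\theta'\colon h\to V(X^-)$ extends $\theta$ and maps $h\smallsetminus g$ outside $Z$.
\end{enumerate}
Whenever (ii) fails for $h$ and $\theta$, fix a witnessing set $Z(X,h,\theta)\subseteq V(X^-)$. None of this uses an enumeration of $V(X^-)$.

\emph{The enumerations.} We enumerate $V(Y)$ by recursion on $\min Y$. Thus the above is already defined for the finitely many sets $X=\{x\}\cup Y$ with $x\in A$ and $x<\min Y$. Start from any enumeration of $V(Y)$ of type at most $\omega$, and build a new list in stages $p=1,2,\dots$. At stage $p$, first append the first vertex not yet listed, if there is one. Then append the unlisted vertices of all sets $Z(X,h,\theta)$ for which $X$ is one of these sets, $N(\ell(h))\le p$, and the image of $\theta$ lies among the first $p$ vertices of the list.

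The condition $N(\ell(h))\le p$ implies that $x\le p$ and $\ell(h)\le p$. So at most $(p+1)^{2k+1}$ triples $(X,h,\theta)$ qualify at stage $p$, including those of the earlier stages, and each contributes at most $p$ vertices. Hence
\begin{equation}\label{eq:stage}
\text{at most $F(p)$ vertices have been listed by the end of stage $p$.}
\end{equation}

\begin{claim}
Let $a$ be an array, on an infinite subset of $A$, of enumerations of small sets. Then $a(X)\mapsto a(X^-)$ is extendable for some $X$.
\end{claim}

We may assume that $a$ has constant length, and we use downward induction on this length. Suppose that $\theta_X\colon a(X)\mapsto a(X^-)$ is never extendable. By coherence we can shrink $a$ so that (i) always holds. Then (ii) fails for some $h(X)$ with stem $a(X)$. Let $a'(X)$ be an enumeration of $h(X)$ that extends $a(X)$. By the induction hypothesis we can shrink so that $a'(X)\mapsto a'(X^-)$ is always extendable. This map extends $\theta_X$, so $h(X^-)\smallsetminus a(X^-)$ meets $Z(X,h(X),\theta_X)$.

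Let $q(X)$ be the least position in $h(X)\smallsetminus a(X)$. The set $Z(X,h(X),\theta_X)$ has been listed in $V(X^-)$ by the end of stage
\[
p:=\max\{N(\ell(h(X))),\ \ell(a(X^-))\}.
\]
So $q(X^-)\le F(p)$ by \eqref{eq:stage}. But $q(X^-)>F(\ell(a(X^-)))$ by \eqref{eq:stem}. Thus $p=N(\ell(h(X)))$, and \eqref{eq:stem} gives
\[
q(X^-)\le F\bigl(N(F^k(q(X)))\bigr).
\]
By Lemma~\ref{lem:growth} we can shrink $q$ to a constant. This contradicts $q(X)>\min X$ and proves the claim.

\emph{Basic sets.} Let $E_X$ be the set of increasing tuples of positions of the basic subsets of $V(X)$. Let $R_X$ consist of those $(e,e')\in E_X\times E_{X^-}$ for which the corresponding map between vertices is extendable. Once $\min X$ is fixed there are only finitely many possibilities for $E_X$. Once the first two elements of $X$ are fixed, the same is true for $R_X$. By Theorem~\ref{thm:GP}(a) and diagonalisation, there is an infinite $B\subseteq A$ such that for $X\in\inft B$ these sets depend only on the first element and on the first two elements of $X$, respectively.

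By the claim they satisfy the hypothesis of Lemma~\ref{lem:sequence}. We obtain an $X$ and extendable maps $\theta_h$, for all basic $h\subseteq V(X)$, that satisfy \eqref{eq:real}.

\emph{The remaining sets.} Treat the other small sets $h\subseteq V(X)$ in order of non-decreasing level. When we reach $h$, its stem $g$ has been treated. All sets treated so far have level at most $F^k(\ell(h))$, so their images cover at most $N(\ell(h))$ vertices. By (ii) we can extend $\theta_g$ to an extendable map $\theta_h$ that sends $h\smallsetminus g$ to unused vertices. This preserves \eqref{eq:real}. By (i), the maps $\theta_h$ with $h\in E(X)$ form a realisation.
\end{proof}

\section{Uncountable hypergraphs}\label{sec:uncountable}

We reduce Theorem~\ref{thm:system} to Lemma~\ref{lem:countable} in $k$ rounds. In each round, every edge loses the vertices that appear last in a chain of elementary submodels. The idea resembles the proof of the $\Delta$-system lemma by elementary submodels; see~\cite{So}.

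\subsection{The reduction}

Let $(V,E_0,\Theta_0)$ be a coherent $k$-system. Let $\mu$ be an infinite cardinal that is at least the size of $U:=\bigcup_XV(X)$, and let $\chi$ be a sufficiently large regular cardinal.

Suppose that $r<k$ and that $E_r$ and $\Theta_r$ have been defined. We call the members of $\Theta_r(X)$ \emph{$r$-admissible}. By taking Skolem hulls, choose a continuous increasing chain of elementary submodels $M^r_\kappa$ of $H(\chi)$, indexed by the infinite cardinals $\kappa\le\mu$, such that
\begin{itemize}
\item $|M^r_\kappa|=\kappa$ and $\kappa\subseteq M^r_\kappa$;
\item $\mu^+$ and the countably many values of $V$, $E_r$ and $\Theta_r$ are elements of $M^r_\kappa$; and
\item $U\subseteq M^r_\mu$, and $M^{r-1}_\kappa\subseteq M^r_\kappa$ if $r>0$.
\end{itemize}
Note that every element of $M^r_\kappa$ of size at most $\kappa$ is a subset of $M^r_\kappa$.

For a finite set $h\subseteq U$, let $\lambda_r(h)$ be the least $\kappa$ with $h\subseteq M^r_\kappa$. By continuity this is $\aleph_0$ or a successor cardinal. Put $h^*:=h$ if $\lambda_r(h)=\aleph_0$, and $h^*:=h\cap M^r_\kappa$ if $\lambda_r(h)=\kappa^+$.

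Let $g\subseteq h\in E_r(X)$. A set $Z$ \emph{blocks} $h$ over a map $\theta\colon g\to V(X^-)$ if $\theta'(h\smallsetminus g)$ meets $Z$ for every $r$-admissible extension $\theta'$ of $\theta$ to $h$. Put $E_{r+1}(X):=\{h^*\mid h\in E_r(X)\}$. Call an injection $\theta$ on $g\in E_{r+1}(X)$ \emph{$(r+1)$-admissible} if no $h\in E_r(X)$ with $h^*=g$ is blocked over $\theta$ by a set of size less than $\lambda_r(h)$. For $h=g$, this condition just says that $\theta$ is $r$-admissible.

\begin{lemma}\label{lem:round}
If $(V,E_r,\Theta_r)$ is coherent, then so is $(V,E_{r+1},\Theta_{r+1})$.
\end{lemma}

\begin{proof}
Suppose that $b$ is an array of enumerations of edges in $E_{r+1}$, of constant length, such that $\theta_X\colon b(X)\mapsto b(X^-)$ is never $(r+1)$-admissible. Choose an edge $h(X)$ witnessing this, and an enumeration $a(X)$ of it that extends $b(X)$. Shrink so that $a(X)\mapsto a(X^-)$ is always $r$-admissible. Then $h(X)\ne b(X)$, so $\lambda_r(h(X))=\kappa(X)^+$ for some $\kappa(X)$, and $h(X)$ is blocked over $\theta_X$ by a set of size at most $\kappa(X)$. As there is no infinite descending sequence of cardinals, we can shrink to a set $B$ on which one of the following cases holds for all $X$.

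Suppose first that $\kappa(X)<\kappa(X^-)$. Then $M:=M^r_{\kappa(X^-)}$ contains $h(X)$, $\theta_X$, $\kappa(X)$ and $\Theta_r(X)$. By elementarity it contains a blocking set $Z$ of size at most $\kappa(X)$, and so $Z\subseteq M$. But $a(X^-)\smallsetminus b(X^-)$ is disjoint from $M$. This contradicts the $r$-admissibility of $a(X)\mapsto a(X^-)$.

Suppose now that $\kappa(X)=\kappa(X^-)$. Put $M:=M^r_{\kappa(X)}$, which contains $\theta_X$, and let $\nu(X)$ be the least cardinal in $M$ that is greater than $\kappa(X)$. Every element of $M$ of size less than $\nu(X)$ is a subset of $M$.

Let $\mathcal A(X)$ consist of the tuples $a'$ that have the same length as $a(X)$, extend $b(X)$, enumerate an edge in $E_r(X)$, and are blocked over $\theta_X$ by a set of size less than $\nu(X)$. Then $a(X)\in\mathcal A(X)\in M$. No set of size less than $\nu(X)$ meets $a'\smallsetminus b(X)$ for all $a'\in\mathcal A(X)$. Indeed, otherwise some such set would be an element, and hence a subset, of $M$, whereas $a(X)\smallsetminus b(X)$ is disjoint from $M$.

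By recursion on $\min Y$ we now choose, for $Y\in\inft B$, a tuple $a'(Y)\in\mathcal A(Y)$ and a set $Z(Y)$ of size less than $\nu(Y)$ that blocks it over $\theta_Y$. We have $\nu(\{x\}\cup Y)=\nu(Y)$ for all $x\in B$ below $\min Y$. So we can choose $a'(Y)$ such that $a'(Y)\smallsetminus b(Y)$ avoids the finitely many sets $Z(\{x\}\cup Y)$. Then $a'(X)\mapsto a'(X^-)$ always extends $\theta_X$ and maps $a'(X)\smallsetminus b(X)$ outside $Z(X)$. It is therefore never $r$-admissible, contrary to coherence.
\end{proof}

\subsection{Realising the original system}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Lemma~\ref{lem:round}, the system $(V,E_k,\Theta_k)$ is coherent. In each round, an edge either loses a vertex or lies in the countable model of that round, and in the latter case it never changes again. So all edges in $E_k(X)$ lie in the countable set $M^{k-1}_{\aleph_0}$. Restricting the vertex sets to this set preserves coherence. Hence Lemma~\ref{lem:countable} gives an $X$ and a realisation $(\theta_{k,h}\mid h\in E_k(X))$, which uses only countably many vertices.

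We define an $r$-admissible map $\theta_{r,h}$ for all $r<k$ and $h\in E_r(X)$, so that all these maps together satisfy \eqref{eq:real}. If $\lambda_r(h)=\aleph_0$, then $h\in E_k(X)$ and $\theta_{k,h}$ is $r$-admissible, so we use this map.

We treat the other pairs $(r,h)$ in order of non-decreasing $\lambda_r(h)$. For each $\lambda$ there are at most $\lambda$ pairs with $\lambda_r(h)\le\lambda$, so we can arrange those with $\lambda_r(h)=\lambda$ in order type at most $\lambda$. When we reach $(r,h)$, fewer than $\lambda_r(h)$ vertices have been used. Moreover, $\theta_{r+1,h^*}$ has been defined, since either $r+1=k$ or $\lambda_{r+1}(h^*)\le\lambda_r(h^*)<\lambda_r(h)$. As this map is $(r+1)$-admissible, it has an $r$-admissible extension $\theta_{r,h}$ that sends $h\smallsetminus h^*$ to unused vertices. This preserves \eqref{eq:real}, and the maps $\theta_{0,h}$ form the desired realisation.
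\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $Q$, $k$ and $f$ as in Theorem~\ref{thm:main}. All nodes in this section belong to linked $(k,f)$-decompositions of $Q$-labelled graphs.

\subsection{Approximating minors}

Let $s$ and $t$ be nodes of the same order, for graphs $H$ and $G$. A \emph{local embedding of $s$ at $t$} consists of a label-respecting model of $H[V_s]$ in $G[V_t]$ and an injection $\psi$ from the children of $s$ to the children of $t$, subject to the following condition, in which we put $\psi(s):=t$. If $c$ is $s$ or a child of $s$, then $\psi(c)$ has the same order as $c$, and for every $i$ the branch set of the $i$-th vertex of $S_c$ contains the $i$-th vertex of $S_{\psi(c)}$.

By recursion on the ordinal $\alpha$, write $s\sqsubseteq_\alpha t$ if $s$ and $t$ have the same order and, for every $\beta<\alpha$, there are a node $t'\trianglerighteq t$ and a local embedding of $s$ at $t'$ with $c\sqsubseteq_\beta\psi(c)$ for all children $c$ of $s$. These relations decrease as $\alpha$ increases, and
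\begin{equation}\label{eq:mono}
s\sqsubseteq_\alpha t'\ \text{ and }\ t\trianglelefteq t'\quad\text{imply}\quad s\sqsubseteq_\alpha t.
\end{equation}

\begin{lemma}\label{lem:limit}
If $s\sqsubseteq_\alpha t$ for all $\alpha$, then $s\sqsubseteq t$.
\end{lemma}

\begin{proof}
Write $\sqsubseteq_\infty$ for the intersection of the relations $\sqsubseteq_\alpha$. The local embeddings between two given decompositions form a set. So if $r\sqsubseteq_\infty r'$, then a single local embedding works for arbitrarily large $\beta$, and hence for all $\beta$.

Starting with $\tau(s):=t$, we can therefore choose recursively, for every node $r\ge s$, a node $\tau'(r)\trianglerighteq\tau(r)$ and a local embedding of $r$ at $\tau'(r)$ such that $c\sqsubseteq_\infty\tau(c):=\psi(c)$ for all children $c$ of $r$. Extend the model of $H[V_r]$ by the paths from $S_{\tau(r)}$ to $S_{\tau'(r)}$ given by \eqref{eq:link}. The extended model lies in $G_{\tau(r)}$, and for each child $c$ of $r$ it meets $G_{\tau(c)}$ only in $S_{\tau(c)}$.

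For $v\in V(H_s)$, let $B_v$ be the union of the branch sets of $v$ in all these models. For a child $c$ of $r$, the models for $r$ and $c$ assign each vertex of $S_{\tau(c)}$ to the same vertex of $S_c$. Since the nodes whose parts contain $v$ form a subtree, $B_v$ is connected. A vertex used by the models for two nodes lies in $S_{\tau(c)}$ for every edge from a parent to a child $c$ on the path between these nodes. So both models assign it to the same vertex of $H$, and the sets $B_v$ are disjoint. Every edge of $H_s$ lies in some part $V_r$ with $r\ge s$. Hence the sets $B_v$ witness $s\sqsubseteq t$.
\end{proof}

\subsection{Failures}

Suppose that Theorem~\ref{thm:main} is false, and fix an array of nodes witnessing this. Let $G(X)$ be the graph and $T(X)$ the tree to which its value at $X$ belongs.

A \emph{failure} is a pair $(t,\rho)$ of arrays on a common infinite subset of the domain such that the $t(X)$ are nodes of $T(X)$ of constant order, the $\rho(X)$ are ordinals, and
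\[
t(X)\not\sqsubseteq_{\rho(X)}t(X^-)\qquad\text{for all }X.
\]
We call the common order of the $t(X)$ the \emph{order} of the failure. By Lemma~\ref{lem:limit}, a failure exists.

\begin{lemma}\label{lem:child}
For every failure $(t,\rho)$ there is a failure $(c,\beta)$ on an infinite subset of its domain such that, for all $X$, the node $c(X)$ is a child of $t(X)$ and $\beta(X)<\rho(X)$.
\end{lemma}

\begin{proof}
Choose $\beta(X)<\rho(X)$ such that no local embedding of $t(X)$ at $t(X^-)$ satisfies $c\sqsubseteq_{\beta(X)}\psi(c)$ for all children $c$. Let $R(X)$ be the relation $\sqsubseteq_{\beta(X)}$ between the children of $t(X)$ and those of $t(X^-)$. If $R$ is not coherent, then an array of children witnessing this, shrunk to constant order, gives the required failure. So suppose that $R$ is coherent. We shall find such a local embedding after all.

Let $V(X)$ be the part of $t(X)$, and let $E(X)$ consist of all its subsets of size at most $k$. For a tuple $a$ in $V(X)$, let $C_X(a)$ be the set of children $c$ of $t(X)$ for which the enumeration of $S_c$ is $a$. Call an injection $\theta\colon h\to V(X^-)$, where $h\in E(X)$, admissible if
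\begin{enumerate}[label=(\alph*)]
\item for every enumeration $a$ of $h$, some injection $C_X(a)\to C_{X^-}(\theta(a))$ has its graph in $R(X)$;
\item if $h=S_{t(X)}$, then $\theta$ maps the enumeration of $S_{t(X)}$ to that of $S_{t(X^-)}$; and
\item if $h=\{v\}$, then the label of $\theta(v)$ is at least that of $v$.
\end{enumerate}

This $k$-system is coherent. To see this, let $a$ be an array of tuples of constant length. Applying Lemma~\ref{lem:sets} to each of the finitely many permutations of $a$ in turn, we can shrink so that $a(X)\mapsto a(X^-)$ always satisfies (a). For (b), shrink so that $a(X)$ is either always the same permutation of the enumeration of $S_{t(X)}$ or never enumerates this set. For (c), use that $Q$ is a better-quasi-order.

Next we find an $X$, a realisation $(\theta_h)$ at $X$, and a model of $G(X)[V(X)]$ in $G(X^-)[V(X^-)]$ such that
\begin{equation}\label{eq:contain}
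\text{the branch set of each vertex $v$ contains all the vertices $\theta_h(v)$.}
\end{equation}
After shrinking, the sets $V(X)$ are all infinite or all finite. If they are infinite, take a realisation by Theorem~\ref{thm:system}. The sets $\{\theta_h(v)\mid v\in h\in E(X)\}$ are non-empty and disjoint, and they form a model because $V(X^-)$ induces a complete graph.

Suppose that the sets $V(X)$ are finite, and put $m(X):=k(|V(X)|+1)^k$. If we can shrink so that $f(|V(X^-)|)\ge\gamma(m(X))$ for all $X$, we again take a realisation by Theorem~\ref{thm:system}. It uses at most $m(X)$ vertices. By Lemma~\ref{lem:topclique}, these are the branch vertices of a subdivided complete graph in $G(X^-)[V(X^-)]$, which contains a model satisfying \eqref{eq:contain}.

Otherwise we can shrink so that $f(|V(X^-)|)<\gamma(m(X))$ for all $X$. Since $f$ tends to infinity, Lemma~\ref{lem:growth} lets us assume that $|V(X)|$ is constant. Enumerate the sets $V(X)$. Shrink so that the entrywise bijection $V(X)\to V(X^-)$ is always an isomorphism between the induced graphs and, using coherence finitely often, so that all its restrictions to members of $E(X)$ are admissible. This bijection provides both the realisation and the model.

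In each case, let $\psi$ be the union of the injections given by (a) for the maps $\theta_h$. By \eqref{eq:real}, distinct tuples have distinct image tuples, so $\psi$ is injective. By \eqref{eq:contain}, (b) and (c), the model and $\psi$ form a local embedding of $t(X)$ at $t(X^-)$. The graph of $\psi$ lies in $R(X)$, contrary to the choice of $\beta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that a failure $(t',\rho')$ \emph{$\ell$-follows} a failure $(t,\rho)$ if it is defined on a subset of the domain of $(t,\rho)$ and, for all $X$, we have $t'(X)\ge t(X)$ and $\rho'(X)\le\rho(X)$, and all nodes $r$ with $t(X)\le r<t'(X)$ have order at least $\ell$. Call a failure \emph{$\ell$-safe} if every failure that $\ell$-follows it has order at least $\ell$. Every failure is $0$-safe. None is $(k+1)$-safe, since every failure follows itself. Let $\ell$ be largest such that some failure $\mathsf F_0$ is $\ell$-safe.

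As $\mathsf F_0$ is not $(\ell+1)$-safe, it is $(\ell+1)$-followed by a failure $\mathsf F_1$ of order at most $\ell$. As $\mathsf F_0$ is $\ell$-safe, this order is exactly $\ell$.

Order the pairs of a node and an ordinal by putting $(t',\rho')<(t,\rho)$ if $t'\trianglerighteq t$ and $\rho'<\rho$. Put $(s,\rho)\nrightarrow_X(t,\rho')$ if $s\not\sqsubseteq_\rho t$. By \eqref{eq:mono} we can apply Lemma~\ref{lem:minimal}, which gives a minimal failure $\mathsf F_2\le\mathsf F_1$ of order $\ell$. Let $\mathsf F_3$ be obtained from $\mathsf F_2$ by Lemma~\ref{lem:child}.

Let $\mathsf F_4$ be any failure that $(\ell+1)$-follows $\mathsf F_3$. Then $\mathsf F_4$ also $\ell$-follows $\mathsf F_0$, so it has order at least $\ell$. If its order were $\ell$, we would have $\mathsf F_4<\mathsf F_2$, contrary to the minimality of $\mathsf F_2$. Hence $\mathsf F_3$ is $(\ell+1)$-safe. This contradicts the choice of $\ell$.
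\end{proof}

\section{An application to all graphs}\label{sec:app}

In this section, a \emph{$k$-completion} of $G$ is the completion of a tree-decomposition of $G$ of adhesion at most $k$. By Theorem~\ref{thm:one} with $f(n)=\max\{n-1,0\}$, the $k$-completions of all graphs are better-quasi-ordered by minors.

\begin{lemma}\label{lem:completion}
If $H$ is a minor of a $k$-completion $C$ of some graph, then some $k$-completion of $H$ is a minor of $C$.
\end{lemma}

\begin{proof}
Let $(B_v)$ be a model of $H$ in $C$, and let $(T,(V_t)_{t\in T})$ be the decomposition that defines $C$. The sets $W_t:=\{v\mid B_v\cap V_t\ne\varnothing\}$ form a tree-decomposition of $H$. A branch set that meets two adjacent parts meets their adhesion set, so this decomposition has adhesion at most $k$. Since $C[V_t]$ is complete, any two vertices of $W_t$ have adjacent branch sets. So $(B_v)$ is a model of the completion.
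\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The relation $\preccurlyeq_k$ is reflexive, and it is transitive by Lemma~\ref{lem:completion}. Suppose that $G$ is an array of graphs with $G(X)\not\preccurlyeq_kG(X^-)$ for all $X$. Choose a $k$-completion $C(X)$ of $G(X^-)$ with $G(X)\not\preccurlyeq C(X)$. By Theorem~\ref{thm:one} there is an $X$ with $C(X)\preccurlyeq C(X^-)$. Then
\[
G(X^-)\preccurlyeq C(X)\preccurlyeq C(X^-),
\]
contrary to the choice of $C(X^-)$. So $\preccurlyeq_k$ is a better-quasi-order.

If $G$ has a $k$-completion in $\mathcal K$ and $H\preccurlyeq_kG$, then $H$ has one too, by Lemma~\ref{lem:completion}. The graphs that violate (a) thus form an upwards closed class in a well-quasi-order. Such a class is generated by finitely many of its members, and we take these as $H_1,\dots,H_n$.
\end{proof}

\end{document}
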